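\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{observation}{Observation}

\newcommand{\obs}{\mathbf{obs}}
\newcommand{\AS}[1]{\mathcal{A}_{#1}(\mathcal{S})}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\title{Minor-Obstructions for Apex Sub-unicyclic Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A graph is \emph{$k$-apex sub-unicyclic} if the deletion of at most $k$ vertices
leaves at most one cycle. Leivaditis, Singh, Stamoulis, Thilikos, Tsatsanis, and Velona
determined the 29 minor-obstructions of this class for $k=1$, relying on the classification of
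the 33 obstructions for apex-pseudoforests. We give a short direct proof. Its main step is a
degree count showing that, with nine exceptions, every obstruction is a subdivision of a
multigraph on at most six vertices. We also give a short proof of their description of the
cactus obstructions for every $k$.
\end{abstract}

\section{Introduction}

Graphs with at most one cycle are called \emph{sub-unicyclic}, and their class is denoted by
$\mathcal S$. A \emph{minor} of a graph is obtained from one of its subgraphs by contracting
edges. If a class $\mathcal G$ is closed under taking minors, its \emph{minor-obstruction set}
$\obs(\mathcal G)$ consists of the graphs outside $\mathcal G$ whose proper minors all lie in
$\mathcal G$. This set determines $\mathcal G$, and it is finite by the theorem of Robertson
and Seymour~\cite{RS}.

Let $\mathcal A_k(\mathcal G)$ be the class of graphs that can be turned into a member of
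$\mathcal G$ by deleting at most $k$ vertices. It is minor-closed whenever $\mathcal G$ is.
There are general bounds on the size of its obstructions~\cite{SST}, but few complete lists.
Such lists are known for forests with $k\le2$~\cite{DCF}, and for outerplanar graphs~\cite{DD}
and pseudoforests~\cite{pseudo} with $k=1$. For planar graphs, even the case $k=1$ is only
partly understood~\cite{JK,PPP}.

Leivaditis, Singh, Stamoulis, Thilikos, Tsatsanis, and Velona~\cite{source} proved that
$\obs(\AS1)$ consists of 29 graphs. They find ten of them by analysing components and
cut-vertices. They then show that all others are among the 33 obstructions for
apex-pseudoforests, whose determination takes a separate paper~\cite{pseudo}, and select 19 of
these by exhaustive checking. We know of no other proof.

\paragraph{Our results.}
In Section~\ref{sec:main} we determine $\obs(\AS1)$ directly, proving both inclusions. No
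result of~\cite{pseudo,source} and no computation is used. The only external ingredient is
Dirac's theorem on graphs of minimum degree three.

The proof works with the cycle rank. Call a vertex \emph{tight} if its deletion leaves cycle
rank exactly two. In an obstruction, every edge lies on a cycle that avoids a tight vertex.
Once nine graphs are set aside, the tight vertices are those of maximum degree $\Delta$, where
a pendant triangle counts as one edge. The handshake identity then becomes
\[
 \sum_v\bigl(d(v)-2\bigr)+\ell=2\Delta ,
\]
where $d$ is this degree and $\ell$ is the number of pendant triangles. Each tight vertex
contributes $\Delta-2$ to the left side. This leaves so little room that the remaining twenty
graphs can be read off.

In Section~\ref{sec:cacti}, which is independent of Section~\ref{sec:main}, we reprove the
characterization in~\cite{source} of the cacti in $\obs(\AS k)$. We do not revisit their
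asymptotic enumeration.

Some preparatory steps are not new, although we prove them here. Lemma~\ref{lem:basic}(3) and
the covering argument in Lemma~\ref{lem:cacti} appear in~\cite{source}.
Lemmas~\ref{lem:disc} and~\ref{lem:cut} are a shortened form of the connectivity analysis of
that paper, and the first of them in effect rederives the obstructions for apex forests
from~\cite{DCF}. Passing to the kernel of a graph is a standard device (see, e.g.,~\cite{JKLP}).

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple, and contraction discards parallel edges. \emph{Multigraphs} may
have loops and parallel edges, which form cycles of length one and two. A loop adds two to the
degree of its vertex. \emph{Disjoint} means vertex-disjoint, and $G+H$ is the disjoint union.
The \emph{diamond} $K_4^-$ is $K_4$ minus an edge. The \emph{butterfly} $Z$ consists of two
triangles with exactly one common vertex, its \emph{centre}. The \emph{sun} $S_3$ is a triangle
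together with, for each of its edges, a new vertex adjacent to the two ends.

\begin{proposition}[Dirac~\cite{Dirac}]\label{prop:dirac}
Every graph of minimum degree at least three has $K_4$ as a minor.
\end{proposition}

\paragraph{Cycle rank.}
The \emph{rank} of a multigraph $G$ with $c$ components is $\mu(G)=|E(G)|-|V(G)|+c$. We use the
following elementary facts.
\begin{itemize}
\item[(R1)] A graph $G$ is sub-unicyclic if and only if $\mu(G)\le1$. Otherwise it has $2K_3$,
$Z$, or $K_4^-$ as a minor, according as two of its cycles share no vertex, one vertex, or more.
\item[(R2)] Deleting an edge lowers the rank by one if the edge lies on a cycle, and preserves
the rank otherwise.
\item[(R3)] Contracting an edge of a graph lowers the rank by the number of triangles
containing that edge.
\end{itemize}
A vertex $v$ of $G$ is an \emph{apex} if $\mu(G\setminus v)\le1$, and is \emph{tight} if
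$\mu(G\setminus v)=2$.

\paragraph{Kernels.}
Let $M$ be a multigraph of minimum degree at least three. Its \emph{expansion} is the graph $G$
obtained by subdividing every loop twice and, in every class of parallel edges, all edges but
one once. We call $M$ the \emph{kernel} of $G$. The cycles of $G$ correspond to those of $M$,
and $\mu(G\setminus X)=\mu(M\setminus X)$ for $X\subseteq V(M)$. Deleting a vertex of $G$
outside $V(M)$ lowers the rank by at most one.

\begin{observation}\label{obs:kernel}
Let $G\ne K_3$ be a connected graph of minimum degree at least two in which every vertex of
degree two lies in a triangle. Then $G$ has a kernel. Indeed, a triangle with exactly one
vertex of degree two represents an additional parallel edge, and a triangle with two such
vertices represents a loop.
\end{observation}

We call a connected kernel $M$ \emph{solid} if no vertex carries two loops and $M\setminus v$
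is non-empty and connected for every vertex $v$. The \emph{weight} $d(v)$ is the number of edges
at $v$, \emph{a loop being counted once}. We write $\Delta$ for the maximum weight and $\ell$
for the number of loops. For solid $M$, counting vertices and edges gives
\begin{equation}\label{eq:rank}
 \mu(M\setminus v)=\mu(M)+1-d(v)
 \qquad\text{and}\qquad
 \sum_{v\in V(M)}\bigl(d(v)-2\bigr)+\ell=2\mu(M)-2 .
\end{equation}

\section{Minor-obstructions for apex sub-unicyclic graphs}\label{sec:main}

In this section an \emph{obstruction} is a member of $\obs(\AS1)$. Let $\N$ consist of the
following nine graphs, where $H_1,H_2$ range over $\{K_4^-,Z\}$:
\begin{itemize}
\item $3K_3$, $K_3+K_4$, and $K_3+S_3$;
\item the three graphs $H_1+H_2$;
\item the three graphs obtained from $H_1+H_2$ by identifying a vertex of degree two of $H_1$
with a vertex of degree two of $H_2$.
\end{itemize}
Let $\M$ consist of the expansions of the twenty kernels in Table~\ref{tab:list}.

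This is the list $\mathcal L_0\cup\mathcal L_1$ of~\cite{source}. In the notation of that
paper, $\mathcal L_0=\N\cup\{O^1_2\}$, and our $F_1,\dots,F_{19}$ are the graphs in its figure
of $\mathcal L_1$, read row by row.

\begin{table}[ht]
\centering
\begin{tabular}{cclll}
\toprule
$\Delta$ & vertices of weight $\Delta$ & graph & \multicolumn{2}{l}{edges of the kernel}\\
\midrule
3 & all & $F_{17}$ & \multicolumn{2}{l}{those of the triangular prism}\\
  & & $F_{18}$ & \multicolumn{2}{l}{those of $K_{3,3}$}\\
  & & $F_{3}$  & $aa,\ ap,\ aq$       & $pu,\ pv,\ qu,\ qv,\ uv$\\
  & & $F_{14}$ & $(ab)^2,\ ap,\ bq$   & $pu,\ pv,\ qu,\ qv,\ uv$\\
  & & $O^1_2$  & $aa,\ ap,\ aq$       & $cc,\ cp,\ cq,\ pq$\\
  & & $F_{2}$  & $(ab)^2,\ ap,\ bq$   & $cc,\ cp,\ cq,\ pq$\\
\midrule
4 & $w,x,y,z$ & $F_{8}$ & $(wx)^2,\ (yz)^2$ & $(wz)^2,\ (xy)^2$\\
  & & $F_{10}$ & $(wx)^2,\ (yz)^2$ & $wy,\ wz,\ xy,\ xz$\\
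\midrule
4 & $x,y$ & $F_{6}$ & $rs,\ rx,\ ry,\ sx,\ sy$ & $r's',\ r'x,\ r'y,\ s'x,\ s'y$\\
\midrule
6 & $x,y,z$ & $F_{16}$ & & $(xy)^3,\ (xz)^3,\ (yz)^3$\\
\midrule
5 & $x,y,z$ & $F_{5}$ & $xx$ & $(xy)^2,\ (xz)^2,\ (yz)^3$\\
  & & $F_{13}$ & $rx,\ ry,\ rz$ & $(xy)^2,\ (xz)^2,\ (yz)^2$\\
  & & $F_{15}$ & $(rx)^2,\ ry$  & $xy,\ (xz)^2,\ (yz)^3$\\
\midrule
4 & $x,y,z$ & $F_{4}$ & $rx,\ ry,\ rz,\ xx$ & $xy,\ xz,\ (yz)^2$\\
  & & $F_{19}$ & $rx,\ ry,\ rz,\ sx,\ sy,\ sz$ & $xy,\ xz,\ yz$\\
  & & $F_{11}$ & $rx,\ ry,\ rz,\ (sx)^2,\ sy$  & $xz,\ (yz)^2$\\
  & & $F_{7}$  & $rs,\ rx,\ ry,\ sx,\ sz$      & $xy,\ xz,\ (yz)^2$\\
  & & $F_{1}$  & $rr,\ rx,\ ry$                & $xy,\ (xz)^2,\ (yz)^2$\\
  & & $F_{12}$ & $(rs)^2,\ rx,\ sy$            & $xy,\ (xz)^2,\ (yz)^2$\\
  & & $F_{9}$  & $rs,\ rx,\ ry,\ sx,\ sy$      & $(xz)^2,\ (yz)^2$\\
\bottomrule
\end{tabular}
\caption{The kernels of the graphs in $\M$, in the order in which the proof finds them.
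Here $vv$ is a loop and $(uv)^i$ denotes $i$ parallel edges.}\label{tab:list}
\end{table}

\subsection{Structure of obstructions}

\begin{lemma}\label{lem:basic}
Let $G$ be an obstruction.
\begin{enumerate}
\item[(1)] Every edge of $G$ lies on a cycle that avoids some tight vertex.
\item[(2)] If an edge $uv$ lies in no triangle, then $\mu(G\setminus\{u,v\})\le1$.
\item[(3)] $G$ is bridgeless, its minimum degree is at least two, and each of its vertices of
degree two lies in a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ be an edge and let $v$ be an apex of $G\setminus e$. Since $\mu(G\setminus v)\ge2$,
(R2) shows that $e$ lies on a cycle of $G\setminus v$ and that $\mu(G\setminus v)=2$.

(2) By (R3), $\mu((G/uv)\setminus w)=\mu(G\setminus w)\ge2$ for every $w\notin\{u,v\}$. So the
apex of $G/uv$ is the contracted vertex.

(3) By minimality $G$ has no isolated vertex, so the first two assertions follow from~(1). If
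$u$ has degree two and lies in no triangle, then a neighbour $v$ of $u$ satisfies
$\mu(G\setminus v)=\mu(G\setminus\{u,v\})\le1$ by~(2), a contradiction.
\end{proof}

\begin{lemma}\label{lem:list}
Every graph $G\in\N\cup\M$ is an obstruction.
\end{lemma}

\begin{proof}
As $G$ has no isolated vertex, it suffices to show that $G$ has no apex, while $G\setminus e$
and $G/e$ have one for every edge $e$. Call a triangle \emph{good} if it avoids a tight vertex
$v$. If $e$ lies in such a triangle, then $v$ is an apex of both $G\setminus e$ and $G/e$, by
(R2) and (R3).

Let $G=K_3+H$ with $H\in\{2K_3,K_4,S_3\}$. No vertex meets all cycles of $H$, so $G$ has no
apex. The vertices of maximum degree in $H$ are tight, and every edge lies in a good triangle.

Let $G$ be one of the six graphs built from $H_1$ and $H_2$. Deleting the common vertex, if
there is one, leaves a triangle in each $H_i$. Deleting any other vertex leaves some $H_i$
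intact. So there is no apex. A vertex of maximum degree in $H_i$ is tight and lies outside
$H_{3-i}$, so again every edge lies in a good triangle.

Let $G\in\M$. Its kernel $M$ is solid and has $|V(M)|+\Delta$ edges, so
$\mu(G)=\Delta+1\ge4$. By~\eqref{eq:rank}, $G$ has no apex and the vertices of weight $\Delta$
are tight. The kernel of $F_6$ is simple and the others have at least three tight vertices, so
loops and multiple edges expand to good triangles. Up to symmetry, the only edges that lie in
no good triangle are the following.
\begin{center}
\begin{tabular}{llll}
\toprule
graph & edge $e$ & cycle through $e$ that & only cycle of $M$ that\\
      &          & avoids a tight vertex  & avoids both ends of $e$\\
\midrule
$F_{17}$ & between the two triangles & a $4$-cycle & a $4$-cycle\\
$F_{18}$ & any  & a $4$-cycle & a $4$-cycle\\
$F_{3}$  & $ap$ & $apuq$  & $quv$\\
$F_{14}$ & $ap$ & $apuqb$ & $quv$\\
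$F_{2}$  & $ap$ & $apqb$  & $cc$\\
$F_{11}$ & $sy$ & $syrx$  & $rxz$\\
$F_{12}$ & $rx$ & $rxys$  & $(yz)^2$\\
$F_{12}$ & $xy$ & $rxys$  & $(rs)^2$\\
\bottomrule
\end{tabular}
\end{center}
By the third column and (R2), $G\setminus e$ has an apex. By the fourth, the contracted vertex
is an apex of $G/e$.
\end{proof}

From now until Theorem~\ref{thm:main}, \emph{$G$ is an obstruction that is not in $\N$}. By
Lemma~\ref{lem:list}, $G$ has no minor in $\N$. Hence, by (R1),
\begin{equation}\label{eq:star}
\text{$G$ has no three disjoint cycles and no two disjoint subgraphs of rank at least two.}
\tag{$*$}
\end{equation}

\subsection{The disconnected case}

\begin{lemma}\label{lem:disc}
$G$ is connected.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:basic}(3), every component contains a cycle, and a component of
rank one is a triangle. So~\eqref{eq:star} gives $G=K_3+H$, where $H$ is connected and any two
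cycles of $H$ meet. As $G$ has no apex, every vertex of $H$ is avoided by some cycle of $H$. It
follows that $H$ has a kernel $M$ (Observation~\ref{obs:kernel}) and that $M$ has no loops.

Since $K_3+K_4\in\N$, the simple graph underlying $M$ has no $K_4$ minor. By
Proposition~\ref{prop:dirac}, some vertex $x$ has at most two neighbours in $M$. Its degree is
at least three, so it is joined to some $y$ by two parallel edges. A cycle avoiding $y$ must
then contain $x$, so it consists of two parallel edges between $x$ and a vertex $z\ne y$. A
cycle avoiding $x$ must now contain both $y$ and $z$. In $H$, this cycle and two triangles on
the edges $xy$ and $xz$ contract to $S_3$. This is impossible, as $K_3+S_3\in\N$.
\end{proof}

\subsection{The connected cases}

By Lemmas~\ref{lem:basic}(3) and~\ref{lem:disc} and Observation~\ref{obs:kernel}, $G$ has a
connected, bridgeless kernel. We denote it by $M$.

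\begin{lemma}\label{lem:cut}
$M$ is solid.
\end{lemma}

\begin{proof}
Let $x\in V(M)$, and let $K$ be a component of $G\setminus x$ that contains a cycle $C$.

\case{Claim:} $G[V(K)\cup\{x\}]$ has a minor $K_4^-$ or $Z$ in which $x$ is a vertex of degree
two.

\smallskip\noindent\emph{Proof of Claim:}
An edge from $x$ to $K$ lies on a cycle $C'$, and $C'\setminus x\subseteq K$. If $C'$ has at
least two vertices on $C$, then some subpath of $C'$ through $x$ meets $C$ exactly in its two
ends. This path and $C$ contract to the required diamond. Otherwise, contract a shortest path
of $K$ between $C'\setminus x$ and $C$. The two cycles now share exactly one vertex, which is
not $x$, and they contract to the required butterfly.

\medskip
If two components of $G\setminus x$ contained cycles, the Claim would give a minor in $\N$.
Therefore $\mu(K)=\mu(G\setminus x)\ge2$, and $G\setminus V(K)$ has rank at most one
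by~\eqref{eq:star}. This graph is connected and bridgeless, so it is the single vertex $x$ or a
cycle. In the second case it is a triangle, by Lemma~\ref{lem:basic}(3). Thus $x$ carries at
most one loop in $M$, and $M\setminus x$ is non-empty and connected.
\end{proof}

Every vertex $v$ of $M$ has weight at least three, since $M$ is solid and bridgeless. Also
$\mu(M\setminus v)\ge2$, so~\eqref{eq:rank} gives $\mu(M)\ge\Delta+1\ge4$. In particular, all
tight vertices of $G$ belong to $M$. Let $T$ be the set of tight vertices and put
$R=V(M)\setminus T$. By Lemma~\ref{lem:basic}(1), $T$ is non-empty. Applying the same statement
to an edge at a tight vertex gives $|T|\ge2$. It now follows from~\eqref{eq:rank} that
$\mu(M)=\Delta+1$, that $T$ is the set of vertices of weight $\Delta$, and that
\begin{equation}\label{eq:count}
 |T|\,(\Delta-2)+\sum_{v\in R}\bigl(d(v)-2\bigr)+\ell=2\Delta .
\end{equation}

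It remains to go through the solutions of~\eqref{eq:count}. A \emph{bead} is either a vertex of
weight three with a loop, or a pair of loopless vertices of weight three joined by a double
edge. A bead contains a cycle, and exactly two edges leave it.

\begin{lemma}\label{lem:three}
If $\Delta=3$, then $G\in\M$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, $M$ has $6-\ell$ vertices, and $\ell\le2$ by~\eqref{eq:star}. As $M$ is
connected and bridgeless, at least two edges leave every pair of vertices. Hence there is no
triple edge, and no double edge meets a loop. So all loops and multiple edges lie in beads, and
the beads are disjoint. Their number $j$ is at most two, by~\eqref{eq:star}. They cover
$2j-\ell$ vertices, and the other $6-2j$ vertices induce a simple graph.

If $j=0$, then $M$ is a cubic graph on six vertices. Its complement is $C_6$ or $2K_3$, so $G$
is the prism $F_{17}$ or $K_{3,3}=F_{18}$.

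If $j=1$, the other four vertices span $(12-2)/2=5$ edges. They form a diamond whose two
vertices of degree two are joined to the bead. So $G$ is $F_3$ or $F_{14}$.

If $j=2$, the other two vertices $p,q$ send at most four edges to the beads. Hence they send
exactly four, and $pq$ is an edge. As $pq$ is not a bridge, each bead is joined to both $p$ and
$q$. If both beads were double edges, then $pq$ would violate Lemma~\ref{lem:basic}(2). So $G$
is $O^1_2$ or $F_2$.
\end{proof}

\begin{lemma}\label{lem:notthree}
If $\Delta\ge4$ and $|T|\ne3$, then $G\in\M$.
\end{lemma}

\begin{proof}
\emph{Case 1: $|T|\ge4$.} Equation~\eqref{eq:count} forces $\Delta=|T|=4$, $R=\emptyset$, and
$\ell=0$. Counting the edges between two complementary pairs of vertices shows that the two
pairs span the same number of edges. The three numbers obtained in this way sum to four, and
each is at most two by~\eqref{eq:star}. They are $2,2,0$ or $2,1,1$, so $G$ is $F_8$ or
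$F_{10}$.

\case{Case 2: $T=\{x,y\}$.} By Lemma~\ref{lem:basic}(1), every edge at $x$ lies in the union
$U$ of the cycles of $M\setminus y$. In particular $x$ and $y$ are not adjacent. The multigraph
$U$ has minimum degree at least two and rank two, so $\sum_v(\deg_U(v)-2)\le2$ and $x$ has
degree at most four. Hence $\Delta=4$ and there is no loop at $x$, nor, by symmetry, at $y$.
The vertices of $R$ have weight three, and~\eqref{eq:count} reads $|R|+\ell=4$.

As $M$ is solid, each component of $M[R]$ is adjacent to both $x$ and $y$. By
Lemma~\ref{lem:basic}(1), it sends at least two edges to each of them, so it has at least two
vertices. If $M[R]$ were connected, the four edges at $x$ would give $\mu(M\setminus y)\ge3$.
Therefore $\ell=0$, and $M[R]$ has two components, each of which has two vertices and sends
exactly two edges to each of $x$ and $y$. Such a component is a single edge $rs$. If $r$ sent
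both its other edges to one tight vertex, then $s$ would send both to the other, and every
cycle through $rs$ would contain $T$. So $r$ and $s$ are both adjacent to $x$ and $y$, and $G$
is $F_6$.
\end{proof}

\begin{lemma}\label{lem:triple}
If $\Delta\ge4$ and $|T|=3$, then $G\in\M$.
\end{lemma}

\begin{proof}
Let $T=\{x,y,z\}$; we permute these names freely. By~\eqref{eq:count}, every $v\in R$ satisfies
$d(v)\le\min\{\Delta-1,8-\Delta\}\le3$. So the vertices of $R$ have weight three, and
\[
 |R|+\ell=6-\Delta .
\]
It suffices to find the loops and the edges meeting $R$, because the equations
$d(x)=d(y)=d(z)=\Delta$ then determine the multiplicities of $xy$, $xz$, and $yz$ (the last
column of Table~\ref{tab:list}). As $M$ is solid, each component of $M[R]$ is adjacent to at
least two vertices of $T$.

If $\Delta=6$, then $G$ is $F_{16}$. If $\Delta=5$, then either $R=\emptyset$ and there is one
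loop ($F_5$), or there is no loop and $R$ is a single vertex whose edges go to $x,y,z$
($F_{13}$) or to $x,x,y$ ($F_{15}$). So let $\Delta=4$ and $|R|+\ell=2$.

\case{Case 1: some $r\in R$ is adjacent to $x$, $y$, and $z$.} Either $R=\{r\}$ and there is a
loop at $x$ ($F_4$), or $R$ has a second vertex, whose edges go to $x,y,z$ ($F_{19}$) or to
$x,x,y$ ($F_{11}$).

\case{Case 2: a two-vertex component $\{r,s\}$ of $M[R]$ is adjacent to $x$, $y$, and $z$.}
Then $\ell=0$ and $rs$ is a single edge. Two of the four edges leaving $R$ end at the same
vertex, say $x$. The four edges are thus $rx,ry,sx,sz$ or $(rx)^2,sy,sz$. The first choice
gives $F_7$. In the second, $rs$ lies in no triangle, while $M\setminus\{r,s\}$ has the edges
$xy,xz,(yz)^2$ and hence rank two. This contradicts Lemma~\ref{lem:basic}(2).

\case{Case 3: every component of $M[R]$ is adjacent to exactly two vertices of $T$.}
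Let $M_{xy}$ be the multigraph induced by $x$, $y$, and the components adjacent to both, with
any loops at $x$ and $y$ left out. Define the \emph{parts} $M_{xz}$ and $M_{yz}$ in the same
way. Since $M\setminus z$ is connected, $M_{xy}$ contains an $x$--$y$ path, and similarly for
the other parts. A cycle that avoids a vertex of $T$ is a loop or stays within one part, so the
parts are bridgeless by Lemma~\ref{lem:basic}(1). Each vertex of $T$ therefore has at least two
edges in each of its two parts. Its weight is four, so it has exactly two in each, and no loop.

Consequently $R$ is one vertex with a loop, or two vertices without loops. In the second case
the two vertices lie in the same part, because a part has an even number of vertices of odd
degree. So we may assume that $R$ lies in $M_{xy}$. If $R$ is a bead, it sends one edge to $x$
and one to $y$, and $G$ is $F_1$ or $F_{12}$. Otherwise $R=\{r,s\}$ sends at least four edges
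to $\{x,y\}$. Then it sends exactly two to each of $x$ and $y$, and $rs$ is a single edge. As
$rs$ is not a bridge of $M_{xy}$, both $r$ and $s$ are adjacent to $x$ and $y$. So $G$ is
$F_9$.
\end{proof}

Putting the lemmas together gives the main theorem.

\begin{theorem}\label{thm:main}
$\obs(\AS1)=\N\cup\M$.
\end{theorem}

\begin{proof}
The 29 graphs in $\N\cup\M$ are obstructions by Lemma~\ref{lem:list}. Every obstruction outside
$\N$ belongs to $\M$ by Lemmas~\ref{lem:three}, \ref{lem:notthree}, and~\ref{lem:triple}.
\end{proof}

\section{Characterization of cactus obstructions}\label{sec:cacti}

A \emph{cactus} is a graph, not necessarily connected, in which any two cycles share at most
one vertex. An \emph{$n$-butterfly forest} is a cactus that is the union of $n$ edge-disjoint
butterflies, none of which contains the centre of another. Its only cycles are the $2n$
triangles of these butterflies.

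Starting from any one of the butterflies, we can order them so that each meets the union of its
predecessors in at most one vertex, which is not a centre. To do so, grow one component at a
time; two common vertices would create a further cycle. In particular, the connected
$n$-butterfly forests form the class $\mathcal Z_n$ of~\cite{source}.

\begin{lemma}\label{lem:forests}
For every $k\ge0$, the graph $(k+2)K_3$ and all $(k+1)$-butterfly forests belong to
$\obs(\AS k)$.
\end{lemma}

\begin{proof}
Any $k$ vertices miss two triangles of $(k+2)K_3$, and deleting or contracting an edge leaves
only $k+1$ cycles. So this graph belongs to $\obs(\AS k)$.

Let $F$ be a $(k+1)$-butterfly forest and let $C$ be any of its triangles. Order the
butterflies as above, starting from the one that contains $C$. Choose the other triangle of
this butterfly, and from each later butterfly choose a triangle disjoint from its predecessors.
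This gives $k+1$ disjoint triangles different from $C$. So no $k$ vertices meet all cycles other
than $C$. As $C$ was arbitrary, $F\notin\AS k$.

Now let $e$ be an edge of $F$, and let $X$ be the set of centres of the $k$ butterflies not
containing $e$. Then $F\setminus X$ has rank two and $e$ lies in one of its triangles. By (R2)
and (R3), both $F\setminus e$ and $F/e$ belong to $\AS k$.
\end{proof}

\begin{lemma}\label{lem:cacti}
Every cactus $G\notin\AS k$ has $(k+2)K_3$ or a $(k+1)$-butterfly forest as a minor.
\end{lemma}

\begin{proof}
We first show that if a cactus has no $n+1$ disjoint cycles, then at most $n$ vertices meet all
its cycles. Delete vertices of degree at most one as long as possible. If anything remains,
take an end-block $C$, which is a cycle. Let $c$ be its cut-vertex, or any of its vertices if it
has none. Every cycle avoiding $c$ is disjoint from $C$, so we may delete $c$ and use induction
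on $n$.

We may therefore assume that a set $X$ of at most $k+1$ vertices meets all cycles of $G$. Since
$G\notin\AS k$, we have $|X|=k+1$, and for each $x\in X$ there are two cycles avoiding
$X\setminus\{x\}$. Both contain $x$, so they meet only in $x$. The $2k+2$ cycles obtained in
this way are distinct, hence edge-disjoint. Take their union and shorten each of them to a
triangle by contracting edges not incident with $X$. The result is a $(k+1)$-butterfly forest.
\end{proof}

\begin{theorem}
For every $k\ge0$, the cacti in $\obs(\AS k)$ are exactly $(k+2)K_3$ and the $(k+1)$-butterfly
forests.
\end{theorem}

\begin{proof}
These graphs belong to $\obs(\AS k)$ by Lemma~\ref{lem:forests}. By Lemma~\ref{lem:cacti},
every cactus in $\obs(\AS k)$ has one of them as a minor, and by minimality it is isomorphic to
that graph.
\end{proof}

\end{document}
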